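\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand\Aut{\operatorname{Aut}}
\newcommand\Hom{\operatorname{Hom}}
\newcommand\GL{\operatorname{GL}}
\newcommand\SL{\operatorname{SL}}
\newcommand\IA{\operatorname{IA}}
\newcommand\res{\operatorname{res}}
\newcommand\Z{\mathbb{Z}}
\newcommand\Q{\mathbb{Q}}
\newcommand\gpS{\mathfrak{S}}
\newcommand\calP{\mathcal{P}}
\newcommand\ulla{{\underline\lambda}}
\newcommand\ot{\otimes}
\newcommand\SF{(\mathrm{SF})}
\newcommand\Alb{(\mathrm{Alb})}

\title[A short proof of the Habiro--Katada theorem]{A short proof of the Habiro--Katada theorem on the stable cohomology of the $\IA$-automorphism groups}
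\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Habiro and Katada determined the stable rational cohomology of the IA-automorphism group $\IA_n$, assuming representation stability and a description of the Albanese cohomology. We prove their theorem by pulling back the fibration $B\Aut(F_n)\to B\GL(n,\Z)$ to the homotopy fibre of the Borel classes. The total space becomes a product and the base becomes acyclic in a range, so the theorem is read off from an edge map. We also compute the first cohomology of $\Aut(F_n)$ with algebraic coefficients for all $n\ge3$ without using Borel's theorem.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Write $F_n$ for the free group on $n$ generators and $\Gamma$ for $\GL(n,\Z)$. The IA-automorphism group is the kernel in the extension
\begin{equation}\label{exact}
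1\to\IA_n\to\Aut(F_n)\xrightarrow{\pi}\Gamma\to1,
\end{equation}
and so $\Gamma$ acts on its cohomology.

For large $n$, the cohomology of the other two groups is well understood. That of $\Gamma$ with algebraic coefficients is due to Borel \cite{Borel1,Borel2}. That of $\Aut(F_n)$ is due to Galatius \cite{Galatius} for trivial coefficients and to Lindell \cite{Lindell22} for tensor coefficients. Much less is known about $\IA_n$. With $H=H_1(F_n,\Q)$, its first homology is
\begin{equation}\label{H1IA}
U:=H_1(\IA_n,\Q)\cong\Hom(H,\textstyle\bigwedge^2H)\cong V_{1,0}\oplus V_{1^2,1}\qquad(n\ge3),
\end{equation}
by work of Bachmuth, Formanek, Cohen--Pakianathan, Farb and Kawazumi (see \cite{Kawazumi}). Here $V_\ulla$ is the irreducible representation indexed by a bipartition $\ulla$. Church and Farb \cite{CF} conjectured representation stability in all degrees.

Habiro and Katada \cite{HK} obtained two principal results from \eqref{exact}: a computation of the twisted first cohomology of $\Aut(F_n)$, and a conditional computation of the whole stable cohomology of $\IA_n$. We give simpler proofs of both. Our main concern is the second.

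Omitted coefficients are $\Q$. A statement holds \emph{stably} if, for every $d$, it holds in degrees $\le d$ once $n$ is large enough. Restriction from $\Aut(F_n)$ to $\IA_n$ is denoted by $\res$.

\subsection{First cohomology of $\Aut(F_n)$}

The next theorem extends computations of Satoh \cite{Satoh2006,Satoh2013}.

\begin{theorem}[{cf.\ \cite[Theorem 1.2]{HK}}]\label{thmA}
For $n\ge3$ and every algebraic $\Gamma$-representation $V$, the map
\[
\res:H^1(\Aut(F_n),V)\to\Hom_\Gamma(U,V)
\]
is an isomorphism. Thus $H^1(\Aut(F_n),V_\ulla)$ is $\Q$ if $V_\ulla$ is isomorphic to $V_{1,0}$ or $V_{1^2,1}$ as a $\Gamma$-representation, and is $0$ otherwise.
\end{theorem}

The proof in \cite{HK} rests on Li and Sun's improvement \cite{LS} of Borel's vanishing theorem, and needs $n\ge4$ in the two non-zero cases. We use only \eqref{H1IA}, the central element $-1$, and the commutation relations of elementary matrices. See Remark \ref{det} for a small correction to the statement in \cite{HK}.

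\subsection{Structure of the stable rational cohomology of $\IA_n$}

The \emph{Albanese cohomology} $H_A^*(\IA_n)$ is the subalgebra of $H^*(\IA_n)$ generated by $H^1(\IA_n)$. The cup product defines a $\Gamma$-equivariant algebra map
\[
\omega_n:H_A^*(\IA_n)\ot H^*(\IA_n)^\Gamma\to H^*(\IA_n).
\]
Let $W_*$ be Katada's graded representation \cite{Katada22}, recalled in Section \ref{secW}. The conjectures of Church--Farb and of Katada are the following two hypotheses.
\begin{itemize}
\item[$\SF$] For each $j$, there are bipartitions $\ulla_1,\dots,\ulla_m$ such that $H^j(\IA_n)\cong\bigoplus_kV_{\ulla_k}$ as $\Gamma$-representations for all large $n$.
\item[$\Alb$] For each $j$, we have $H^j_A(\IA_n)\cong(W_j)^*$ as representations for all large $n$.
\end{itemize}

\begin{theorem}[{\cite[Theorem 1.10]{HK}}]\label{thmB}
Assume $\SF$.
\begin{enumerate}
\item The restriction map $H^*(\IA_{n+1})^{\GL(n+1,\Z)}\to H^*(\IA_n)^{\GL(n,\Z)}$ is stably an isomorphism, and stably $H^*(\IA_n)^\Gamma\cong\Q[y_1,y_2,\dots]$ as graded algebras, where $\deg y_i=4i$.
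\item If $\Alb$ also holds, then $\omega_n$ is stably an isomorphism. Hence stably
\[
H^*(\IA_n)\cong(W_*)^*\ot\Q[y_1,y_2,\dots]
\]
as graded algebras with $\Gamma$-action, where $(W_*)^*$ carries the product of $H_A^*(\IA_n)$.
\end{enumerate}
\end{theorem}

Katada has since proved $\Alb$ \cite{Katada24}, and our argument recovers this stably from her earlier lower bound (Remark \ref{remAlb}). We do not address $\SF$ itself. For the Torelli groups of surfaces, the analogous statement has been proved by Gaifullin \cite{Gaifullin}.

\subsection{Relation to earlier proofs}

In the Hochschild--Serre spectral sequence of \eqref{exact}, the Borel classes must be killed by differentials, and the earlier proofs are an analysis of these differentials. Habiro and Katada treat trivial coefficients by inductively mapping in model spectral sequences and applying Zeeman's comparison theorem \cite[Theorem 6.6]{HK}. They treat twisted coefficients by a second induction and a second comparison lemma \cite[Lemmas 7.7 and 7.8]{HK}, which use that the stable twisted cohomology of $\Aut(F_n)$ is concentrated in one degree. Lindell \cite{Lindell24} refines this analysis and combines it with the walled Brauer category. He obtains, under a weaker hypothesis, a presentation of the algebraic part of the cohomology ring, which we do not reprove.

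We instead kill the Borel classes at the outset. Let $X$ be the homotopy fibre of the map $B\Gamma\to K=\prod_iK(\Q,4i+1)$ that classifies them. They vanish on $\Aut(F_n)$, so pulling back to $X$ gives a fibration
\[
B\IA_n\to B\Aut(F_n)\times\Omega K\to X.
\]
By Borel's theorem, $X$ is acyclic in a range for all algebraic coefficients. The edge map is therefore an isomorphism
\[
H^*(\Aut(F_n),V)\ot H^*(\Omega K)\cong(H^*(\IA_n)\ot V)^\Gamma
\]
in that range (Theorem \ref{key}). This one step replaces both inductions and both comparison arguments. It handles all $V$ together, and no differential has to be determined. The external inputs are those of \cite{HK}, and no result proved in that paper is used.

Several ingredients come from elsewhere. The closest precedent for our fibration is the work of Ebert--Randal-Williams \cite{ERW} and Kupers--Randal-Williams \cite[Section 4]{KRW}, who study Torelli spaces by combining Borel's theorem with a comparison to a fibration of infinite loop spaces. The space $X$ is a rational, truncated analogue of the acyclic fibre of Quillen's plus construction. Obtaining classes on $\IA_n$ from two reasons for a Borel class to vanish is an idea of Igusa \cite{Igusa} and Morita--Sakasai--Suzuki \cite{MSS}. Lemma \ref{count} and Proposition \ref{alb} are due to Katada \cite[Section 12]{Katada22}, \cite{Katada24}; we include direct proofs.

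\subsection{Organization of the paper}

Sections \ref{secRep} and \ref{secKnown} contain the representation theory and the known theorems that we need. Theorem \ref{thmA} is proved in Section \ref{secH1}. The two parts of Theorem \ref{thmB} are proved in Sections \ref{secInv} and \ref{secAll}.

\section{Algebraic $\GL(n,\Z)$-representations}\label{secRep}

\subsection{Standard facts}

A $\Gamma$-representation is \emph{algebraic} if it is the restriction of a finite-dimensional rational representation of $\GL(n,\Q)$. The irreducible rational representations $V_\ulla$ are indexed by the pairs of partitions $\ulla=(\lambda,\lambda')$ with at most $n$ parts in total, the highest weight being $(\lambda_1,\lambda_2,\dots,-\lambda'_2,-\lambda'_1)$.

Since $\SL(n,\Z)$ is Zariski dense in $\SL_n$, each $V_\ulla$ remains absolutely irreducible over $\Gamma$, and two of them become isomorphic exactly when they differ by an even power of $\det$. So algebraic representations are semisimple, and are closed under subquotients and tensor products. Also, finitely many distinct bipartitions give pairwise non-isomorphic $\Gamma$-representations once $n$ is large.

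Put $H^{p,q}=H^{\ot p}\ot(H^*)^{\ot q}$, and let $T^{p,q}\subset H^{p,q}$ be the common kernel of all contractions. Each $V_\ulla$ is a summand of $T^{|\lambda|,|\lambda'|}$. Schur--Weyl duality for mixed tensors (see \cite{Koike} and \cite[Section 2]{Lindell24}) gives, for fixed indices and large $n$,
\begin{gather}
\Hom_\Gamma(T^{a,b},T^{p,q})=
\begin{cases}\Q[\gpS_a\times\gpS_b]&\text{if }(a,b)=(p,q),\\0&\text{otherwise},\end{cases}\label{SW}\\
H^{p,q}\cong\bigoplus_{l\ge0}(T^{p-l,q-l})^{\oplus\binom pl\binom ql l!}.\label{match}
\end{gather}
The multiplicity in \eqref{match} is the number of matchings of $l$ elements of $\{1,\dots,p\}$ with $l$ elements of $\{1,\dots,q\}$.

\subsection{The representation $W_*$}\label{secW}

For $k\ge1$, place $U_k=\Hom(H,\bigwedge^{k+1}H)$ in degree $k$. For $n>k$ it is the sum of a \emph{tree part} $V_{1^{k+1},1}\subset H^{k+1,1}$ and a \emph{wheel part} $\bigwedge^kH\subset H^{k,0}$. A tensor product of such parts lies in some $H^{a,b}$. Intersect it with $T^{a,b}$ and project to the graded-symmetric algebra on $\bigoplus_kU_k$. The sum of all these images is $W_*=\bigoplus_jW_j$.

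Let $\calP(p,q)$ be the set of partitions of the set $\{1,\dots,p\}$ in which $q$ of the blocks are labelled bijectively by $1,\dots,q$, the others being unlabelled. Set
\[
N_j(p,q)=\begin{cases}|\calP(p,q)|&\text{if }j=p-q,\\0&\text{otherwise}.\end{cases}
\]

\begin{lemma}\label{count}
For fixed $j,p,q$ and large $n$, we have $\dim\Hom_\Gamma(W_j,H^{p,q})=N_j(p,q)$.
\end{lemma}

\begin{proof}
Let $\calP'(a,b)\subset\calP(a,b)$ consist of the partitions with no labelled singleton. Represent a tree part of degree $k$ by a labelled block of size $k+1$, and a wheel part of degree $k$ by an unlabelled block of size $k$. Unordered products of parts of total degree $j$ then correspond to the $\gpS_a\times\gpS_b$-orbits in the sets $\calP'(a,b)$ with $a-b=j$.

The summand of $W_j$ belonging to an orbit is $eT^{a,b}$, where $e$ antisymmetrizes each block and graded-symmetrizes equal factors. This $e$ is the idempotent of a $\{\pm1\}$-valued character of the stabilizer of a point of the orbit. So $\dim\Q[\gpS_a\times\gpS_b]e$ is the size of the orbit. By \eqref{SW}, the dimension of $\Hom_\Gamma(W_j,T^{a,b})$ is therefore $|\calP'(a,b)|$ if $a-b=j$, and $0$ otherwise.

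An element of $\calP(p,q)$ amounts to a matching, formed by its labelled singletons, together with a partition without labelled singletons on the remaining elements and labels. Now apply \eqref{match}.
\end{proof}

\section{Known results on the stable cohomology of $\GL(n,\Z)$ and $\Aut(F_n)$}\label{secKnown}

None of the three theorems below is needed for Theorem \ref{thmA}, and the third is needed only for Theorem \ref{thmB}(2).

\begin{theorem}[Borel \cite{Borel1,Borel2}, Li--Sun \cite{LS}]\label{Borel}
The following hold in degrees $\le n-2$.
\begin{enumerate}
\item $H^*(\Gamma)$ is an exterior algebra on classes $x_i$ of degree $4i+1$, $i\ge1$, and the restriction map $H^*(\GL(n+1,\Z))\to H^*(\Gamma)$ is an isomorphism.
\item $H^*(\Gamma,M)=0$ for every algebraic representation $M$ with $M^\Gamma=0$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Galatius \cite{Galatius}, Hatcher--Vogtmann \cite{HV}]\label{Galatius}
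$H^p(\Aut(F_n))=0$ for $0<p\le(n-2)/2$.
\end{theorem}

\begin{theorem}[Lindell {\cite[Theorem A]{Lindell22}}]\label{Lindell}
For $n\ge2j+p+q+3$, the dimension of $H^j(\Aut(F_n),H^{p,q})$ is $N_j(p,q)$.
\end{theorem}

\section{The first twisted cohomology of $\Aut(F_n)$}\label{secH1}

The following lemma is classical \cite{BMS,Raghunathan}. We prove it by taking logarithms of elementary matrices, an idea that goes back to Steinberg \cite{Steinberg}.

\begin{lemma}\label{H1GL}
For $n\ge3$ and algebraic $V$, we have $H^1(\Gamma,V)=0$.
\end{lemma}

\begin{proof}
As $\SL(n,\Z)$ has finite index in $\Gamma$, it suffices to split every extension $0\to V\to E\to\Q\to0$ of $\SL(n,\Z)$-representations. An elementary matrix $e_{ij}$ is unipotent on $V$, hence on $E$. Let $X_{ij}$ be its logarithm on $E$.

For distinct $i,j,k$ and $s,t\in\Z$, we have $e_{ij}^se_{jk}^te_{ij}^{-s}=e_{jk}^te_{ik}^{st}$. On $E$ both sides are polynomials in $s,t$, and their coefficients of $st$ give $[X_{ij},X_{jk}]=X_{ik}$. Commuting unipotent operators have commuting logarithms, so altogether
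\begin{equation}\label{St}
[X_{ij},X_{kl}]=\delta_{jk}X_{il}-\delta_{li}X_{kj}\qquad\text{if }(k,l)\ne(j,i).
\end{equation}
Put $D_{ij}=[X_{ij},X_{ji}]$. Then
\begin{equation}\label{weights}
[D_{ij},X_{kl}]=(\delta_{ik}-\delta_{il}-\delta_{jk}+\delta_{jl})X_{kl}.
\end{equation}
Indeed, if $\{k,l\}\ne\{i,j\}$, expand the left side by the Jacobi identity. Every bracket that occurs is covered by \eqref{St}, so the result is the same as for matrix units. If $\{k,l\}=\{i,j\}$, write $X_{kl}=[X_{km},X_{ml}]$ with a third index $m$ and use the previous case.

By \eqref{weights}, the $D_{ij}$ commute with each other. Thus $X_{i,i+1}$, $X_{i+1,i}$ and $D_{i,i+1}$ satisfy Serre's relations, and define an action of $\mathfrak{sl}_n(\Q)$ on $E$ whose image contains all $X_{ij}$. The subspace $V$ is a submodule with trivial quotient. By Weyl's complete reducibility theorem, it has a complement killed by all $X_{ij}$. This complement is fixed by the $e_{ij}=\exp X_{ij}$, which generate $\SL(n,\Z)$.
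\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
We may take $V$ irreducible. By Lemma \ref{H1GL}, the five-term sequence of \eqref{exact} gives an exact sequence
\[
0\to H^1(\Aut(F_n),V)\xrightarrow{\res}\Hom_\Gamma(U,V)\to H^2(\Gamma,V).
\]
The central element $-1\in\Gamma$ acts on $U$ by $-1$, and on $V$ by a sign. If the sign is $+1$, then $\Hom_\Gamma(U,V)=0$. If it is $-1$, then $H^2(\Gamma,V)=0$, because a central element induces the identity on cohomology. In both cases $\res$ is onto. The last assertion follows from \eqref{H1IA} and Schur's lemma.
\end{proof}

\begin{remark}\label{det}
In \cite[Theorem 1.2]{HK}, vanishing is asserted for all $\ulla\ne(1,0),(1^2,1)$. The twists of these two representations by even powers of $\det$ must be excluded as well. For instance, when $n=3$, the representation $V_{(3,2,2),0}=H\ot\det^2$ is isomorphic to $H$ over $\Gamma$. Only bipartitions with exactly $n$ parts are affected.
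\end{remark}

\section{The $\GL(n,\Z)$-invariant part of the stable cohomology of $\IA_n$}\label{secInv}

In this section we fix $d\ge0$ and $n\ge2d+4$. We use the simplicial models of classifying spaces. They are functorial, and $\pi:B\Aut(F_n)\to B\Gamma$ is a Serre fibration with fibre $B\IA_n$.

\subsection{The homotopy fibre of the Borel classes}

Let $K=\prod_{1\le i\le d/4}K(\Q,4i+1)$, and let $PK$ be the space of paths in $K$ starting at the base point. The algebra $H^*(K)$ is exterior on the fundamental classes, and
\[
H^*(\Omega K)=\Q[t_i\mid1\le i\le d/4],\qquad\deg t_i=4i.
\]
Choose a based map $\beta:B\Gamma\to K$ that classifies the $x_i$, and let
\[
X=\{(x,\gamma)\in B\Gamma\times PK\mid\gamma(1)=\beta(x)\}
\]
be its homotopy fibre. As $K$ is $2$-connected, $X$ is connected and $\pi_1(X)=\Gamma$.

\begin{lemma}\label{acyclic}
For every algebraic representation $M$, we have $H^p(X,M)=0$ for $1\le p\le d+1$.
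\end{lemma}

\begin{proof}
By semisimplicity, we may assume that $M^\Gamma=0$ or $M=\Q$. Note that Theorem \ref{Borel} applies in degrees $\le d+2$.

Suppose that $M^\Gamma=0$. The fibration $X\to B\Gamma$ is pulled back from the simply connected space $K$, so its Serre spectral sequence has $E_2^{p,q}=H^p(\Gamma,M)\ot H^q(\Omega K)$. This is zero for $p\le d+2$, and the claim follows.

Suppose that $M=\Q$. Replace $\beta$ by the inclusion into its mapping cylinder. The map $\beta^*$ is bijective in degrees $\le d+1$ and injective in degree $d+2$, so $H^p(K,B\Gamma)=0$ for $p\le d+2$. The claim follows from the relative Serre spectral sequence
\[
H^p(K,B\Gamma)\ot H^q(\Omega K)\Rightarrow H^{p+q}(PK,X)\cong\widetilde H^{p+q-1}(X).\qedhere
\]
\end{proof}

\subsection{The classes $y_i$}

The classes $\pi^*x_i$ with $4i\le d$ vanish by Theorem \ref{Galatius}, so $\beta\pi$ is null-homotopic. Choose a null-homotopy, that is, a map $\eta:B\Aut(F_n)\to PK$ such that $\eta(z)$ ends at $\beta\pi(z)$. For $z\in B\IA_n$ the path $\eta(z)$ is a loop. So $\eta$ restricts to a map $\eta_0:B\IA_n\to\Omega K$, and we put
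\[
y_i=\eta_0^*(t_i)\in H^{4i}(\IA_n).
\]

\begin{theorem}\label{key}
Let $n\ge2d+4$, and suppose that $H^q(\IA_n)$ is algebraic for all $q<d$. Then the $y_i$ are $\Gamma$-invariant, and for every algebraic representation $V$ the map
\begin{align*}
H^*(\Aut(F_n),V)\ot\Q[t_i\mid1\le i\le d/4]&\to(H^*(\IA_n)\ot V)^\Gamma,\\
u\ot f(t_1,t_2,\dots)&\mapsto\res(u)\cup f(y_1,y_2,\dots)
\end{align*}
is an isomorphism in degrees $\le d$.
\end{theorem}

\begin{proof}
Pull back $\pi$ along $X\to B\Gamma$. The result is a fibration $B\IA_n\to Y\to X$ with
\[
Y=\{(z,\gamma)\in B\Aut(F_n)\times PK\mid\gamma(1)=\beta\pi(z)\}.
\]
Its Serre spectral sequence is
\[
E_2^{p,q}=H^p(X,H^q(\IA_n)\ot V)\Rightarrow H^{p+q}(Y,V).
\]
By Lemma \ref{acyclic}, $E_2^{p,q}=0$ for $1\le p\le d+1$ and $q<d$. If $k\le d$, this covers all terms of total degree $k$ other than $E_2^{0,k}$, and all targets of differentials leaving that position. So restriction to the fibre is an isomorphism
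\begin{equation}\label{edge}
H^k(Y,V)\xrightarrow{\cong}E_2^{0,k}=(H^k(\IA_n)\ot V)^\Gamma\qquad(k\le d).
\end{equation}

Write $\bar\gamma$ for the reverse of a path $\gamma$. The map
\[
Y\to B\Aut(F_n)\times\Omega K,\qquad(z,\gamma)\mapsto(z,\eta(z)\cdot\bar\gamma)
\]
is a homotopy equivalence over $B\Aut(F_n)$, with inverse $(z,\ell)\mapsto(z,\bar\ell\cdot\eta(z))$. On the fibre $B\IA_n$, where $\gamma$ is constant, it is homotopic to $z\mapsto(z,\eta_0(z))$. The K\"unneth formula now identifies \eqref{edge} with the map in the statement. For $V=\Q$, this shows in particular that the $y_i$ are invariant.
\end{proof}

\subsection{Proof of Theorem \ref{thmB}(1)}

By $\SF$, the hypothesis of Theorem \ref{key} holds for all large $n$. Take $V=\Q$. Theorem \ref{Galatius} then gives
\begin{equation}\label{inv}
H^*(\IA_n)^\Gamma=\Q[y_1,y_2,\dots]\qquad\text{in degrees }\le d.
\end{equation}
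To compare ranks $n$ and $n+1$, choose $\beta$ and $\eta$ in rank $n+1$. By Theorem \ref{Borel}(1), their restrictions are valid choices in rank $n$. With these choices the restriction map sends $y_i$ to $y_i$, so by \eqref{inv} it is an isomorphism on the invariant parts in degrees $\le d$. \qed

\section{The stable rational cohomology of $\IA_n$}\label{secAll}

\subsection{Albanese cohomology and twisted cohomology}

\begin{proposition}\label{alb}
Assume $\Alb$. For fixed $j,p,q$ and large $n$, the map $\res$ is an isomorphism from $H^j(\Aut(F_n),H^{p,q})$ onto $(H^j_A(\IA_n)\ot H^{p,q})^\Gamma$.
\end{proposition}

\begin{proof}
Put $V=H^{p,q}$. By Theorem \ref{thmA}, there is a class $\kappa\in H^1(\Aut(F_n),U)$ that restricts to the identity of $U$. (This is Kawazumi's extension of the Johnson homomorphism \cite{Kawazumi}.) The cup product $(U^*)^{\ot j}\to H_A^j(\IA_n)$ is onto. By semisimplicity, each $v\in(H_A^j(\IA_n)\ot V)^\Gamma$ lifts to an element
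\[
f\in((U^*)^{\ot j}\ot V)^\Gamma=\Hom_\Gamma(U^{\ot j},V),
\]
and then $v=\res(f_*(\kappa^{\cup j}))$. So the image of $\res$ contains $(H_A^j(\IA_n)\ot V)^\Gamma$. By $\Alb$ and Lemma \ref{count}, this subspace has dimension $N_j(p,q)$. By Theorem \ref{Lindell}, so does the source of $\res$.
\end{proof}

\subsection{Proof of Theorem \ref{thmB}(2)}

Fix $d$, and work in degrees $\le d$ with $n$ large. By $\SF$, the irreducible constituents of $H^*(\IA_n)$ belong to a finite list of $V_\ulla$ that does not depend on $n$. The source of $\omega_n$ is a sum of subrepresentations of $H^*(\IA_n)$, so its constituents belong to the same list.

Choose a finite direct sum $V$ of representations $H^{p,q}$, independent of $n$, that contains the dual of every member of the list. The functor $(-\ot V)^\Gamma$ is exact on algebraic representations and kills no member of the list. So it suffices to show that it turns $\omega_n$ into an isomorphism. The resulting map is the cup product
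\[
(H_A^*(\IA_n)\ot V)^\Gamma\ot H^*(\IA_n)^\Gamma\to(H^*(\IA_n)\ot V)^\Gamma.
\]
By Proposition \ref{alb} and \eqref{inv}, this is the isomorphism of Theorem \ref{key}. The last assertion of the theorem follows from $\Alb$ and \eqref{inv}. \qed

\subsection{Remarks on the hypotheses}

\begin{remark}\label{remAlb}
The proof of Proposition \ref{alb} uses $\Alb$ only through the inequality $\dim(H_A^j(\IA_n)\ot H^{p,q})^\Gamma\ge N_j(p,q)$. This already follows from \cite[Theorem 6.1]{Katada22}, which says that $W_j$ is a subquotient of $H^j_A(\IA_n)^*$ for $n\ge3j$. So the proposition holds unconditionally, and the inequality is an equality. Since $H^j_A(\IA_n)^*$ embeds in $U^{\ot j}\subset H^{2j,j}$, equality for $(p,q)=(2j,j)$ gives $\Alb$. Thus $\SF$ alone implies all of Theorem \ref{thmB}, as was shown in \cite{Lindell24,Katada24}.
\end{remark}

\begin{remark}
According to \cite[Remark 7.9]{HK}, $\SF$ can be weakened to the assumption that $H^*(\IA_n)$ is stably algebraic. For part (1), our proof uses nothing more. For part (2) we also used a finite list of constituents, because the range in Theorem \ref{Lindell} depends on $p+q$.

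Such a list is supplied by the uniform stability theorem of \cite{MPPRW}: the groups $H_j(\Aut(F_n),V_\ulla)$ stabilize in a range of $n$ that depends on $j$ but not on $\ulla$. By Proposition \ref{alb}, the stable value of $H^j(\Aut(F_n),V_\ulla)$ is zero unless $V_\ulla$ occurs in $U^{\ot j}$, which forces $|\lambda|+|\lambda'|\le3j$. Theorem \ref{key} then shows that, for large $n$, all constituents of $H^{\le d}(\IA_n)$ satisfy $|\lambda|+|\lambda'|\le3d$.
\end{remark}

\end{document}
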